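\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Gm}{{\mathfrak m}}
\newcommand{\Gn}{{\mathfrak n}}
\newcommand{\ld}{\operatorname{ld}}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\chara}{\operatorname{char}}
\newcommand{\ov}{\overline}

\begin{document}

\title[The complete Rees property and componentwise linear ideals]
{The complete Rees property \\ and componentwise linear ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a graded ideal of a polynomial ring over an infinite field is componentwise linear if and only if it and its successive general hyperplane sections have the Rees property. A version of this holds for modules over any Noetherian local ring with infinite residue field. When the sections of small dimension are omitted we find the sharp bound for the linearity defect, which depends on the characteristic.
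\end{abstract}

\maketitle

\section{Introduction}

An ideal $I$ is $\Gm$-full if $\Gm I:z=I$ for some $z\in\Gm$. It has the Rees property if no ideal $J\supset I$ with $J/I$ of finite length needs more generators than $I$. Watanabe \cite[Theorems 3 and 4]{W87} showed that $\Gm$-full ideals have the Rees property, and that the converse holds in regular local rings of dimension two. Migliore, Mir\'o-Roig, Murai, Nagel and Watanabe \cite{MMMNW} showed that the converse fails in three or more variables.

An ideal is completely $\Gm$-full if it and all its successive general hyperplane sections are $\Gm$-full. Harima and Watanabe \cite[Theorem 1.1]{HW} proved that, in a polynomial ring over an infinite field, these are exactly the componentwise linear ideals of Herzog and Hibi \cite{HH}. Our aim is to replace $\Gm$-fullness in their theorem by the weaker Rees property, and to remove the restrictions on the ring. We say that an ideal, or a submodule, has the \emph{complete Rees property} if it and all its successive general hyperplane sections have the Rees property (see Definition~\ref{def:complete}).

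\begin{theorem}\label{main}
Let $K$ be an infinite field of any characteristic, $R$ a Noetherian local ring with residue field $K$, and $M\subset N$ finitely generated $R$-modules. Write $\widehat R$ as a quotient of a regular local ring $(S,\Gn)$ of the same embedding dimension. Write $\widehat N=F/H$ and $\widehat M=M'/H$, where $F$ is a free $S$-module and $H\subset\Gn F$. Then the following conditions are equivalent.
\begin{enumerate}
\item[(i)] $M$ has the complete Rees property in $N$.
\item[(ii)] $M$ is completely $\Gm$-full in $N$.
\item[(iii)] $M'$ is a Koszul $S$-module and $H\subset\Gn M'$.
\end{enumerate}
The same holds for graded modules over a standard graded $K$-algebra $R$, with $S$ a polynomial ring and without the completions.

In particular, an ideal of a regular local ring with residue field $K$ has the complete Rees property if and only if it is a Koszul module. A graded ideal of $K[x_1,\ldots,x_n]$ has the complete Rees property if and only if it is componentwise linear.
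\end{theorem}

Koszul modules are those whose linearity defect $\ld$ is zero. It is natural to ask how large $\ld$ can be when the Rees property is known only for the sections of large dimension. The next theorem gives the exact answer.

\begin{theorem}\label{bound}
Let $R$ be a regular local ring or a polynomial ring, of dimension $n$ and with infinite residue field $K$. Let $M$ be a submodule of a finitely generated free module, and let $1\le r<n$. Suppose that the general sections $M^{(i)}$ of dimension $i$ have the Rees property for all $r<i\le n$. Then
\[
\ld M\le
\begin{cases}
r-1 & \text{if $\chara K=0$ or $r=1$},\\
n-2 & \text{if $\chara K>0$ and $r\ge2$}.
\end{cases}
\]
For all $K$, $r$ and $n$ the bound is attained by a graded ideal of $K[x_1,\ldots,x_n]$.
\end{theorem}

Parts of the equivalence of (ii) and (iii) are known. Isogawa \cite{Is} extended the theorem of \cite{HW} to first syzygies of graded modules over a polynomial ring. Conca, Herzog and Hibi \cite[Theorem 1.5]{CHH} gave a related criterion in terms of proper sequences, and noted in \cite[Remark 1.6]{CHH} that it carries over to regular local rings. The main new point of Theorem~\ref{main} is (i) $\Rightarrow$ (ii). The closest result we know is that of Conca, De Negri and Rossi \cite[Theorem 2.18]{CDR}, which covers the $\Gm$-primary graded ideals having a hyperplane section equal to a power of the maximal ideal.

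Section 2 fixes the notation. In Section 3 we show that the Rees property implies $\Gm$-fullness as soon as a general hyperplane section is $\Gm$-full, and under a weaker assumption in characteristic zero. Both theorems rest on this result. Section 4 compares the linearity defect of a module with that of a section. Theorem~\ref{main} is proved in Section 5 and Theorem~\ref{bound} in Section 6.

\section{Notation and definitions}

We treat two cases together. In the \emph{local case} $(R,\Gm)$ is a Noetherian local ring with infinite residue field $K$, and we put $V=\Gm$. In the \emph{graded case} $R$ is a standard graded algebra over an infinite field $K$ with graded maximal ideal $\Gm$, all modules and submodules are graded, and we put $V=R_1$. Modules are finitely generated. We write $l$ for length and $\mu$ for the minimal number of generators, and we put $n=\mu(\Gm)$. An element $z\in V\setminus\Gm^2$ is called \emph{linear}, and $z^*$ is its class in $\Gm/\Gm^2$. ``Regular'' means a regular local ring or a polynomial ring.

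\begin{definition}
A linear element $z$ is \emph{general for} a module $X$ if $l(0:_Xz)\le l(0:_Xz')$ for every linear element $z'$.
\end{definition}

The length of $0:_Xz$ is finite if and only if $z$ lies in no associated prime of $X$ other than $\Gm$. The image of such a prime in $\Gm/\Gm^2$ is a proper subspace. So general elements exist when $n\ge1$, and their annihilators have finite length. In the graded case, by semicontinuity of the rank of $z$ on $H^0_\Gm(X)$, all forms in a non-empty Zariski open subset of $R_1$ are general for $X$.

\begin{definition}
Let $M\subset N$ be modules.
\begin{enumerate}
\item[(1)] $M$ is \emph{$\Gm$-full} in $N$ with respect to a linear element $z$ if $\Gm M:_Nz=M$. It is \emph{$\Gm$-full} if this holds for some linear $z$.
\item[(2)] $M$ has the \emph{Rees property} in $N$ if $\mu(J)\le\mu(M)$ for every submodule $M\subset J\subset N$ with $l(J/M)<\infty$.
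\item[(3)] $M$ is \emph{weakly $\Gm$-full} in $N$ if $\Gm M:_N\Gm=M$.
\end{enumerate}
\end{definition}

For $\Gm$-primary ideals, (2) is the usual Rees property. For other ideals it is the form used in \cite[Proposition 2.16]{CDR}.

A \emph{system} is a sequence $z_n,\ldots,z_1$ of linear elements generating $\Gm$. Given a system, put
\[
R^{(i)}=R/(z_{i+1},\ldots,z_n),\qquad N^{(i)}=N\otimes_RR^{(i)},
\]
and let $M^{(i)}$ be the image of $M$ in $N^{(i)}$. Thus $M^{(n)}=M$. We call $M^{(i)}$ the \emph{section of dimension $i$}, and always regard it as an $R^{(i)}$-submodule of $N^{(i)}$. The system and its sections are \emph{general} if $z_i$ is general for the $R^{(i)}$-module $N^{(i)}/\Gm M^{(i)}$ for all $1\le i\le n$. The hypothesis of Theorem~\ref{bound} is required for one general system only.

\begin{definition}\label{def:complete}
$M$ is \emph{completely $\Gm$-full} in $N$ if there is a system such that $M^{(i)}$ is $\Gm$-full with respect to $z_i$ for all $1\le i\le n$. It has the \emph{complete Rees property} in $N$ if there is a general system such that $M^{(i)}$ has the Rees property for all $1\le i\le n$.
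\end{definition}

Remark~\ref{rem:general} shows that the first notion agrees with that of \cite{HW}. Given $M\subset N$, we shall use the notation
\[
X=N/\Gm M,\qquad E=M/\Gm M\subset X.
\]
The modules $J$ in the Rees property correspond to the submodules $U=J/\Gm M$ of finite length with $E\subset U\subset X$. Since $\Gm M\subset\Gm J$, we have $\mu(J)=\mu(U)$. The following lemma is essentially in \cite{W87}.

\begin{lemma}\label{easy}
Let $z$ be a linear element.
\begin{enumerate}
\item[(1)] $\mu(U)\le l(0:_Xz)$ for every submodule $U\subset X$ of finite length.
\item[(2)] $M$ is $\Gm$-full with respect to $z$ if and only if $\mu(M)=l(0:_Xz)$. In this case $z$ is general for $X$ and $M$ has the Rees property.
\item[(3)] If $M$ has the Rees property, then it is weakly $\Gm$-full.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\mu(U)\le l(U/zU)=l(0:_Uz)\le l(0:_Xz)$.

(2) The module $E$ has length $\mu(M)$ and lies in $0:_Xz'$ for every linear $z'$. Moreover $\Gm M:_Nz=M$ means that $0:_Xz=E$. The assertions follow from this and (1).

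(3) For $J=\Gm M:_N\Gm$ we have $\Gm J=\Gm M$, so $\mu(J)=\mu(M)+l(J/M)$.
\end{proof}

Suppose that $R$ is regular and that $P$ is the minimal free resolution of a module $M$. Replacing each entry of the differentials by its class in $\Gm/\Gm^2$ gives a complex $\lin P$ of free $\gr_\Gm R$-modules. The \emph{linearity defect} $\ld M$ is the largest $i$ with $H_i(\lin P)\ne0$, and $\ld0=0$. It is unchanged by completion. The module $M$ is \emph{Koszul} if $\ld M=0$; an example is $K$. We use two known facts.
\begin{itemize}
\item If $M$ is Koszul, then $\lin P$ is a linear minimal free resolution of $\gr_\Gm M$ \cite[Proposition 1.5]{HI}.
\item In the graded case, $M$ is Koszul if and only if it is \emph{componentwise linear}, that is, the submodule generated by $M_j$ has a linear resolution for every $j$. This is due to R\"omer; see \cite[Theorem 5.6]{IR}.
\end{itemize}

\section{The Rees property and $\Gm$-fullness}

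In this section we prove the following theorem. The ring $R$ need not be regular.

\begin{theorem}\label{step}
Let $M\subset N$ be modules and let $z$ be general for $X=N/\Gm M$. Let $\ov M$ be the image of $M$ in the $R/zR$-module $\ov N=N/zN$. Assume one of the following.
\begin{enumerate}
\item[(a)] $n\le2$.
\item[(b)] $\ov M$ is $\Gm$-full in $\ov N$.
\item[(c)] $\chara K=0$ and $\ov M$ is weakly $\Gm$-full in $\ov N$.
\end{enumerate}
Then
\[
\max\{\mu(J)\mid M\subset J\subset N,\ l(J/M)<\infty\}=l(0:_Xz).
\]
In particular, $M$ has the Rees property if and only if it is $\Gm$-full with respect to $z$.
\end{theorem}

The chains of submodules in the proof are analogues of the second Wong sequences of Ivanyos, Karpinski, Qiao and Santha \cite{IKQS}. The next lemma is a version for modules of a known property of matrix pencils; compare \cite[Lemma 12]{IKQS}.

\begin{lemma}\label{pencil}
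Let $z$ be general for a module $X$, and let $y\in V$. Then there is a submodule $Q\subset X$ of finite length such that $0:_Xz\subset Q$ and $yQ=zQ$. If $\Gm=(z,y)$, then $\mu(Q)=l(0:_Xz)$.
\end{lemma}

\begin{proof}
Put $Q_0=0:_Xz$ and $Q_{i+1}=yQ_i:_Xz$. This is an increasing chain of modules of finite length, and it stops at a module $Q$ with $Q=yQ:_Xz$. Hence $zQ\subset yQ$. Both $y$ and $z$ induce maps $X/Q\to X/yQ$, and the map induced by $z$ is injective.

Let $\lambda$ run through a set of representatives of $K$ in $R$ (through $K$ itself in the graded case), and put $z_\lambda=z+\lambda y$. All but finitely many $\lambda$ satisfy the following conditions.
\begin{enumerate}
\item[(1)] $z_\lambda$ is linear and lies in no associated prime of $X$ other than $\Gm$.
\item[(2)] $z_\lambda$ maps the socle of $X/Q$ injectively to the socle of $X/yQ$.
\item[(3)] $z_\lambda$ maps $Q/\Gm Q$ onto $yQ/\Gm yQ$.
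\end{enumerate}
For (1), note that a prime containing $z_\lambda$ for two values of $\lambda$ contains $z$. In (2) and (3) we have pencils of linear maps between finite-dimensional $K$-vector spaces. The first pencil has the injective member $z$, and the second has the surjective member $y$.

Fix such a $\lambda$. By (1), the image of $0:_Xz_\lambda$ in $X/Q$ has finite length. By (2), it meets the socle trivially. So $0:_Xz_\lambda\subset Q$. By (3), $z_\lambda Q=yQ$. Since $z$ is general,
\[
l(Q)-l(zQ)=l(0:_Xz)\le l(0:_Xz_\lambda)=l(Q)-l(yQ).
\]
As $zQ\subset yQ$, this gives $zQ=yQ$. If $\Gm=(z,y)$, then $\mu(Q)=l(Q/zQ)=l(0:_Xz)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{step}]
By Lemma~\ref{easy} it suffices to find a submodule $U\subset X$ of finite length with $0:_Xz\subset U$ and $\Gm U=zU$. Indeed, then $E\subset U$ and $\mu(U)=l(U/zU)=l(0:_Xz)$. In case (a) such a module is given by Lemma~\ref{pencil}.

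Assume (b) or (c). Put $\ov X=X/zX=\ov N/\Gm\ov M$ and let $\ov E$ be the image of $E$ in $\ov X$. In both cases $\ov M$ is weakly $\Gm$-full, so $0:_{\ov X}\Gm=\ov E$. This means that
\begin{equation}\label{eq:socle}
u\in X\ \text{ and }\ \Gm u\subset zX\quad\Longrightarrow\quad u\in E+zX.
\end{equation}
Put $U_{-1}=0$ and $U_{i+1}=\Gm U_i:_Xz$. This is an increasing chain of modules of finite length with $U_0=0:_Xz$. We claim that
\begin{equation}\label{eq:claim}
\Gm U_m\subset zX\qquad\text{for all }m\ge0.
\end{equation}
Granting this, the union $U$ of the chain has finite length and satisfies $U=\Gm U:_Xz$ and $\Gm U\subset zX$. Hence $\Gm U=zU$, as required.

We prove \eqref{eq:claim} by induction. Fix $m\ge0$ and assume that $\Gm U_i\subset zX$ for all $i<m$. Put
\[
G_i=U_i/U_{i-1}\quad(0\le i\le m),\qquad G_{m+1}=\ov X.
\]
For $y\in V$ we define maps $\phi_y\colon G_i\to G_{i+1}$ as follows. If $i<m$ and $u\in U_i$, choose $u'\in X$ with $zu'=yu$, and put $\phi_y[u]=[u']$. Here $u'$ lies in $U_{i+1}$, is unique modulo $U_0\subset U_i$, and lies in $U_i$ if $u\in U_{i-1}$. So $\phi_y$ is well defined. If $u\in U_m$, let $\phi_y[u]$ be the class of $yu$ in $\ov X$. This is well defined because $\Gm U_{m-1}\subset zX$. The maps $\phi_y$ are additive in $y$.

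For $i<m$ we have $zU_{i+1}=\Gm U_i$, and hence $G_{i+1}=\sum_{y\in V}\phi_y(G_i)$. So \eqref{eq:claim} holds for $m$ if, for every $u\in U_0$, the multiadditive map
\[
T\colon V^{m+1}\to\ov X,\qquad T(y_0,\ldots,y_m)=\phi_{y_0}\cdots\phi_{y_m}(u),
\]
is zero. We show this in three steps.

\emph{Step 1: $T$ is symmetric.} Let $i<m$, $a\in U_i$ and $y,y'\in V$. By \eqref{eq:socle} we may write $a=e+zv$ with $e\in E$ and $v\in X$. Since $\Gm E=0$, we have $ya=z(yv)$, so $\phi_y[a]=[yv]$. Therefore $\phi_{y'}\phi_y[a]$ depends only on the element $y'yv$. If $i+1=m$ it is the class of this element, and if $i+1<m$ it is the class of any $a''$ with $za''=y'yv$. In both cases $\phi_{y'}\phi_y[a]=\phi_y\phi_{y'}[a]$.

\emph{Step 2: $T(y,\ldots,y)=0$ for all $y\in V$.} Take $Q$ as in Lemma~\ref{pencil}. Since $u\in Q$ and $yQ=zQ$, there are $u_0=u,u_1,\ldots,u_{m+1}$ in $Q$ with $zu_{i+1}=yu_i$. Then $u_i\in U_i$, and $T(y,\ldots,y)$ is the class of $yu_m=zu_{m+1}$ in $\ov X$, which is zero.

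\emph{Step 3: $T=0$.} In case (c), Steps 1 and 2 give $(m+1)!\,T=0$ by polarization, and $(m+1)!$ is a unit of $R$.

In case (b), choose $z'\in V$ with $0:_{\ov X}z'=\ov E$. Let $a\in U_m$ satisfy $\phi_{z'}[a]=0$. Then the class of $a$ in $\ov X$ lies in $\ov E$, so $\phi_y[a]=0$ for all $y\in V$. Thus
\[
T(z',y_1,\ldots,y_m)=0\quad\Longrightarrow\quad T(y,y_1,\ldots,y_m)=0\ \text{ for all }y\in V.
\]
By Step 2 we have $T(z',\ldots,z')=0$. Using this implication and the symmetry of $T$, we can replace the arguments $z'$, one at a time, by arbitrary elements of $V$. Hence $T=0$.
\end{proof}

The assumption on the characteristic in (c) is necessary; see Remark~\ref{rem:charp}.

\section{Hyperplane sections and the linearity defect}

In this section $R$ is regular of dimension $n\ge1$ and $M$ is a submodule of a free module $F$. For a linear element $z$ we put $\ov R=R/zR$ and write $\ov M$ for the image of $M$ in $F/zF$. Linearity defects of $\ov M$ and $M/zM$ are taken over $\ov R$.

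\begin{proposition}\label{reduction}
\begin{enumerate}
\item[(1)] If $M$ is $\Gm$-full with respect to $z$, then $\ld M\le\ld\ov M$.
\item[(2)] If $M$ is Koszul, then there is a finite union $Z$ of proper subspaces of $\Gm/\Gm^2$ such that, for every linear $z$ with $z^*\notin Z$, the module $M$ is $\Gm$-full with respect to $z$ and $\ov M$ is Koszul.
\end{enumerate}
\end{proposition}

We need a splitting lemma which goes back to the study of syzygies of $\Gm$-full ideals in \cite{W91}; for graded modules see \cite[Section 3]{Is}.

\begin{lemma}\label{split}
If $M$ is $\Gm$-full with respect to $z$, then $M/zM$ is the direct sum of $\ov M$ and a module killed by $\Gm$. In particular $\ld(M/zM)=\ld\ov M$.
\end{lemma}

\begin{proof}
The kernel of $M/zM\to\ov M$ is $L=z(M:_Fz)/zM$. If $a\in M:_Fz$, then $z\Gm a\subset\Gm M$, so $\Gm a\subset M$. Hence $\Gm L=0$. If $za\in\Gm M$, then $a\in M$. Hence $L\to M/\Gm M$ is injective. Composing $M/zM\to M/\Gm M$ with a $K$-linear retraction onto $L$ splits the inclusion of $L$.
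\end{proof}

\begin{proof}[Proof of Proposition~\ref{reduction}]
Let $P$ be the minimal free resolution of $M$. Every linear $z$ is a non-zero divisor on $M$, so $P/zP$ is the minimal free resolution of $M/zM$ over $\ov R$. Its linear part is $\lin P/z^*\lin P$. Hence there are exact sequences
\begin{equation}\label{eq:les}
0\to H_i(\lin P)/z^*H_i(\lin P)\to H_i(\lin(P/zP))\to 0:_{H_{i-1}(\lin P)}z^*\to0.
\end{equation}

(1) By \eqref{eq:les} and the graded Nakayama lemma, $\ld M\le\ld(M/zM)$. Now apply Lemma~\ref{split}.

(2) Since $M\subset F$, we have $P_n=0$. So $\gr_\Gm M=H_0(\lin P)$ has projective dimension less than $n$, and the irrelevant ideal is not associated to it. Choose $Z$ so that, for $z^*\notin Z$, the element $z^*$ is a non-zero divisor on $\gr_\Gm M$ and $l((M:_Fz)/M)<\infty$. For such $z$ the module $C=M/zM$ is Koszul by \eqref{eq:les}.

Thus $\gr_\Gm C$ has a linear resolution and is generated in degree zero. Its zeroth local cohomology module therefore vanishes in positive degrees. Taking initial forms, we see that no non-zero element of $\Gm C$ is killed by a power of $\Gm$.

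Let $a\in F$ with $za\in\Gm M$. A power of $\Gm$ sends $a$ into $M$, so the class of $za$ in $C$ is killed by that power. This class lies in $\Gm C$, so it is zero. Hence $za\in zM$ and $a\in M$. Therefore $M$ is $\Gm$-full with respect to $z$, and $\ov M$ is Koszul by Lemma~\ref{split}.
\end{proof}

\section{Proof of Main Theorem~\ref{main}}

\begin{proof}[Proof of Theorem~\ref{main}]
(ii) $\Rightarrow$ (i) follows from Lemma~\ref{easy} (2).

(i) $\Rightarrow$ (ii): Take a general system for which all the $M^{(i)}$ have the Rees property. By Theorem~\ref{step} (a), $M^{(1)}$ is $\Gm$-full with respect to $z_1$. If $M^{(i-1)}$ is $\Gm$-full, then $M^{(i)}$ is $\Gm$-full with respect to $z_i$ by Theorem~\ref{step} (b). So (ii) holds by induction on $i$.

We prove (ii) $\Leftrightarrow$ (iii) by induction on $n$. If $n=0$, then $S=K$ and $H=0$, and both conditions hold. Let $n>0$. For a linear element $z\in R$, denote also by $z$ a linear element of $S$ that lifts it. By faithful flatness of completion, $M$ is $\Gm$-full with respect to $z$ if and only if
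\begin{equation}\label{eq:lift}
(\Gn M'+H):_Fz=M'.
\end{equation}
The ring $S/zS$ and the images $\ov H\subset\ov{M'}$ of $H\subset M'$ in $F/zF$ give a presentation, as in the theorem, of the section $\ov M\subset N/zN$.

Assume (ii), and let $z=z_n$ be the first element of a system as in Definition~\ref{def:complete}. By induction, $\ov{M'}$ is Koszul and $\ov H\subset\Gn\ov{M'}$. Condition \eqref{eq:lift} implies $\Gn M':_Fz=M'$, so $M'$ is Koszul by Proposition~\ref{reduction} (1). Any $h\in H$ can be written as $h=g+za$ with $g\in\Gn M'$ and $a\in F$. By \eqref{eq:lift} we have $a\in M'$, and hence $h\in\Gn M'$.

Assume (iii). Let $Z\subset\Gn/\Gn^2=\Gm/\Gm^2$ be given by Proposition~\ref{reduction} (2) for $M'$, and choose a linear $z\in R$ with $z^*\notin Z$. Then \eqref{eq:lift} holds, because $H\subset\Gn M'$. Moreover $\ov{M'}$ is Koszul and $\ov H\subset\Gn\ov{M'}$. By induction $\ov M$ is completely $\Gm$-full, and so is $M$.

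For the last assertions, take $R$ regular and $N=R$. Then $H=0$, and (iii) says that $M$ is Koszul.
\end{proof}

\begin{remark}\label{rem:general}
The proof shows the following. If the conditions of Theorem~\ref{main} hold, then every system whose members are chosen successively outside suitable finite unions of proper subspaces satisfies both requirements of Definition~\ref{def:complete}. Hence, in the graded case, both notions can be tested with linear forms that are general in the sense of the Zariski topology, as in \cite{HW}.
\end{remark}

\begin{remark}
Condition (i) cannot be weakened in any of the following ways. None of the three ideals below is componentwise linear.

(1) \emph{No section of dimension $r$ with $2\le r\le n$ can be omitted.} Let $I\subset K[x_1,\ldots,x_n]$ be generated by the quadratic monomials in $x_1,\ldots,x_r$ other than $x_1x_2$, and take a sufficiently general system. For $i>r$ the ring $R^{(i)}/I^{(i)}$ has positive depth, so $I^{(i)}$ has the Rees property trivially. For $i<r$ the ideal $I^{(i)}$ is the square of the maximal ideal. But $I^{(r)}$ has fewer generators than the square of the maximal ideal of $R^{(r)}$.

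(2) \emph{Weak $\Gm$-fullness is not enough.} If $\chara K\ne2$, then $(x_1^2,x_2^2,x_3^2,x_1x_2x_3)\subset K[x_1,x_2,x_3]$ is weakly $\Gm$-full, and its general sections of dimension one and two are squares of maximal ideals.

(3) \emph{The system must be general.} The ideal $(x_1^2,x_2^2)\subset K[x_1,x_2,x_3]$ has the Rees property, and so do its sections for any system with $z_3=x_2$.
\end{remark}

\section{Omitting the sections of small dimension}

In this section we prove Theorem~\ref{bound}. Throughout, $R$ is regular of dimension $n\ge2$.

We shall restrict resolutions to a line. Let $w_1,\ldots,w_{n-1},t$ be linear elements generating $\Gm$, and put $(w)=(w_1,\ldots,w_{n-1})$ and $D=R/(w)$. Then $D$ is a discrete valuation ring with uniformizer $t$, or $D=K[t]$. If $P$ is a minimal free resolution over $R$, then $P\otimes D$ is a direct sum of complexes of the forms
\begin{equation}\label{eq:smith}
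0\to D\to0\qquad\text{and}\qquad 0\to D\xrightarrow{\ t^a\ }D\to0\quad(a\ge1).
\end{equation}
The complex $\lin(P\otimes D)$ is obtained from $\lin P$ by the specialization $w_1^*=\cdots=w_{n-1}^*=0$.

\begin{proposition}\label{top}
If a submodule $M$ of a free module $F$ has the Rees property, then $\ld M\le n-2$.
\end{proposition}

\begin{proof}
Put $X=F/\Gm M$ and $E=M/\Gm M$. Choose $w_1,\ldots,w_{n-2}$ to be part of a system, and put $X'=0:_X(w_1,\ldots,w_{n-2})$. This is a module over the two-dimensional regular ring $R/(w_1,\ldots,w_{n-2})$. Choose $w_{n-1}$ so that its image in this ring is general for $X'$. By Lemma~\ref{pencil} there is a submodule $Q\subset X'$ of finite length with
\[
E\subset0:_X(w)\subset Q\qquad\text{and}\qquad\mu(Q)=l(0:_X(w)).
\]
The Rees property gives $\mu(Q)\le l(E)$. Hence $0:_X(w)=E$, that is, $\Gm M:_F(w)=M$. If $a\in M:_F(w)$, then $(w)\Gm a\subset\Gm M$, so $\Gm a\subset M$. Therefore $\Tor_{n-1}^R(F/M,D)=(M:_F(w))/M$ is killed by $\Gm$.

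Let $P$ be the minimal free resolution of $M$. Then $P_n=0$ and
\[
H_{n-1}(P\otimes D)=\Tor^R_n(F/M,D)=0.
\]
The torsion submodule of $H_{n-2}(P\otimes D)$ embeds in $\Tor^R_{n-1}(F/M,D)$, so it is killed by $t$. Hence every summand \eqref{eq:smith} that has a term in homological degree $n-1$ is $D\xrightarrow{t}D$, placed in degrees $n-1$ and $n-2$. So the differential of $\lin P$ in degree $n-1$ becomes injective after specialization. It is therefore injective, and $H_{n-1}(\lin P)=0$.
\end{proof}

The examples in positive characteristic use the following lemma.

\begin{lemma}\label{shadow}
Let $i\ge3$, $q\ge4$ and $A=K[t_1,\ldots,t_i]/(t_1^q,\ldots,t_i^q)$. Then $\dim_KA_1U\ge\dim_KU$ for every subspace $U\subset A_q$.
\end{lemma}

\begin{proof}
The non-zero monomials of $A$, ordered by divisibility, form a product of chains of rank $i(q-1)\ge2q+1$. By \cite{BTK}, a product of chains is a disjoint union of saturated chains that are symmetric about its middle rank. Such a chain, if it meets degree $q$, also meets degree $q+1$. So there is an injection sending each non-zero monomial of degree $q$ to a non-zero multiple of it of degree $q+1$.

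Fix a monomial order. If $\sigma$ is the initial monomial of $u\in U$ and $t_j\sigma\ne0$ in $A$, then $t_j\sigma$ is the initial monomial of $t_ju$. Hence $A_1U$ has at least as many initial monomials as $U$.
\end{proof}

\begin{proposition}\label{example}
Let $\chara K=p>0$, $n\ge3$ and $R=K[x_1,\ldots,x_n]$. There is a graded ideal $I\subset R$ with $\ld I=n-2$ such that, for a general system, $I^{(i)}$ has the Rees property for all $i\ge3$.
\end{proposition}

\begin{proof}
Fix a power $q\ge4$ of $p$ and put $A=R/(x_1^q,\ldots,x_n^q)$. Then $z^q=0$ in $A$ for every linear form $z$. Let $f\colon A_{q-1}=R_{q-1}\to K$ send a form to the sum of its coefficients of $x_1^{q-1},\ldots,x_n^{q-1}$. Put $B=\ker f$ and $s=\dim_KB$. If a linear form $z$ satisfies $f(z^{q-1})\ne0$, then $A_{q-1}=B\oplus Kz^{q-1}$, and so
\begin{equation}\label{eq:frob}
zB=zA_{q-1}\quad\text{in }A_q.
\end{equation}
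This applies to the variables and to a general linear form. In particular $R_1B=A_q$.

Let $I_0=(x_1^3,x_2^3)^{s-1}$. It is minimally generated by $s$ monomials of degree $d=3(s-1)$, its syzygies have coefficients in $\Gm^3$, and $R/I_0$ is Cohen--Macaulay of dimension $n-2$. Sending these generators to a basis of $B$ therefore defines an $R$-linear map
\[
\pi\colon I_0\to A/A_{\ge q+2},
\]
which takes degree $d+j$ to degree $q-1+j$. Let $I$ be the kernel of the induced map $I_0\to A/A_{\ge q+1}$. Up to a shift of degrees,
\[
I_0/I\cong Y:=B\oplus A_q\subset A/A_{\ge q+1}.
\]

\emph{The sections.} Choose a general system such that $z_n,\ldots,z_3$ is a regular sequence on $R/I_0$ and every $z_j$ satisfies \eqref{eq:frob}. Fix $i\ge3$, let $W$ be the span of $z_{i+1},\ldots,z_n$, and denote images modulo $W$ by bars. Then $\ov{I_0}=I_0/WI_0$, and $\ov R/\ov{I_0}$ has positive depth. The algebra $\ov A$ is as in Lemma~\ref{shadow}, and $\pi$ induces a map $\ov\pi\colon\ov{I_0}\to\ov A/\ov A_{\ge q+2}$. We have $\ov{I_0}/\ov I\cong Y/WY$, and $A_q/WB=\ov A_q$ by \eqref{eq:frob}. Hence $\ov\pi$ induces an isomorphism $(\ov{I_0}/\ov I)_{d+1}\cong\ov A_q$.

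Let $J\supset\ov I$ be a graded ideal with $J/\ov I$ of finite length. Since $\ov R/\ov{I_0}$ has positive depth, $J\subset\ov{I_0}$. So $J/\ov I$ is concentrated in degrees $d$ and $d+1$. Because $\ov I_d=0$, we have
\[
\dim_K(J/\ov I)_d=\dim_KJ_d\le\dim_K\ov R_1J_d=\dim_K(\Gm J/\Gm\ov I)_{d+1}.
\]
Put $U=\ov\pi(J_{d+1})\subset\ov A_q$. The map $\ov\pi$ kills $(\Gm\ov I)_{d+2}$ and sends $(\Gm J)_{d+2}$ onto $\ov A_1U$. By Lemma~\ref{shadow},
\[
\dim_K(J/\ov I)_{d+1}=\dim_KU\le\dim_K\ov A_1U\le\dim_K(\Gm J/\Gm\ov I)_{d+2}.
\]
Hence $\mu(J)-\mu(\ov I)=l(J/\ov I)-l(\Gm J/\Gm\ov I)\le0$, and $\ov I=I^{(i)}$ has the Rees property.

\emph{The linearity defect.} By Proposition~\ref{top} it remains to show that $\ld I\ge n-2$. Let $P$ be the minimal free resolution of $R/I$. Choose a basis $w_1,\ldots,w_{n-1},t$ of $R_1$ such that $w_1$ is a non-zero divisor on $R/I_0$ and the specialization $w_1=\cdots=w_{n-1}=0$ preserves the ranks of the differentials of $\lin P$. A general basis has both properties.

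We first show that $t$ does not kill the Koszul cohomology module
\[
H^1(w_1,\ldots,w_{n-1};Y)\cong\Tor^R_{n-2}(Y,D).
\]
For $\beta=\sum c_jx_j^{q-2}$ we have $f(x_j\beta)=c_j$. So we can choose $\beta$ with $f(w_j\beta)=0$ for all $j$ and $f(t\beta)=1$. Then $\gamma=(w_1\beta,\ldots,w_{n-1}\beta)\in B^{n-1}$ is a cocycle.

Suppose that $t\gamma$ is a coboundary. Then there is $b\in B$ such that $g=t\beta-b\in R_{q-1}$ satisfies $w_jg=0$ in $A_q$ for all $j$. We have $g\ne0$ because $f(g)=1$. The forms $w_1g$ and $w_2g$ are linear combinations of $x_1^q,\ldots,x_n^q$, so over the algebraic closure of $K$ they are $q$th powers of linear forms. By unique factorization, $g$ is proportional to both $w_1^{q-1}$ and $w_2^{q-1}$. This is impossible.

Since $\Tor^R_{n-1}(R/I_0,D)=0:_{R/I_0}(w)=0$, the module $\Tor^R_{n-2}(Y,D)$ embeds in $\Tor^R_{n-2}(R/I,D)=H_{n-2}(P\otimes D)$. The latter therefore has a torsion element that is not killed by $t$. So $P\otimes D$ has a summand $D\xrightarrow{t^a}D$ with $a\ge2$ in degrees $n-1$ and $n-2$. Its linear part has zero differential, so $H_{n-1}(\lin(P\otimes D))$ has positive rank. By the choice of the basis, $H_{n-1}(\lin P)$ has positive rank too. Since $n-2\ge1$, this gives $\ld I\ge n-2$.
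\end{proof}

\begin{proof}[Proof of Theorem~\ref{bound}]
The bound $n-2$ is Proposition~\ref{top}.

Let $r=1$. The section $M^{(1)}$ is a submodule of a free module over a one-dimensional regular ring, so it is $\Gm$-full with respect to $z_1$. Thus $M$ has the complete Rees property, and $\ld M=0$ by Theorem~\ref{main}.

Let $\chara K=0$. For $i\ge r+2$, the section $M^{(i-1)}$ is weakly $\Gm$-full by Lemma~\ref{easy} (3). So $M^{(i)}$ is $\Gm$-full with respect to $z_i$ by Theorem~\ref{step} (c). Propositions~\ref{reduction} (1) and~\ref{top} now give
\[
\ld M\le\ld M^{(n-1)}\le\cdots\le\ld M^{(r+1)}\le r-1.
\]

It remains to show that the bounds are attained. The ideal $I=(x_1^2,\ldots,x_r^2)$ is resolved by a truncated Koszul complex whose linear part has zero differential, so $\ld I=r-1$. For a sufficiently general system and $i>r$, the ring $R^{(i)}/I^{(i)}$ has positive depth, so $I^{(i)}$ has the Rees property. If $\chara K>0$ and $r\ge2$, then $n\ge3$ and the ideal of Proposition~\ref{example} attains the bound $n-2$.
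\end{proof}

\begin{remark}\label{rem:charp}
Suppose that $M^{(i)}$ is $\Gm$-full with respect to $z_i$ for all $i>r$. Then the chain of inequalities above gives $\ld M\le r-1$ in every characteristic. So the two cases of Theorem~\ref{bound} reflect a real difference between the Rees property and $\Gm$-fullness. In particular, Theorem~\ref{step} (c) fails in every positive characteristic, since otherwise the ideal of Proposition~\ref{example} would satisfy $\ld I\le1$ for all $n$.
\end{remark}

\end{document}
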